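\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\def\qed{\hfill$\Box$}
\newcommand{\RL}{{\mathbb R}}
\newcommand{\vol}{\mathop{\rm vol}}
\newcommand{\head}[1]{\medskip\noindent{\em #1}}

\title{Universal Quantization in an Arbitrary Norm:\\
Polynomial-Time Search and the Price of a Fixed Codebook}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract --- }
A flat random codebook followed by entropy-coding is known to come within a
constant number of bits per symbol of the rate-distortion function. Searching
it takes exponential time, and its guarantee holds for one distortion measure
at a time. We study both limitations when distortion is measured by an
arbitrary norm on $\RL^n$.
First, we construct a randomized quantizer that runs in polynomial time and
attains the random-coding rate to within $O(n^{1-c})$ bits per block. It needs
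no independence or stationarity, it applies to every norm whose unit ball is
at most polynomially thin on the scale of the data, and its decoder is not told
the norm. As a consequence, $\RL^n$ can be covered by translates of any
symmetric convex body with density $2^{O(n^{1-c})}$, in such a way that a
translate containing a given point is found in polynomial time.
Second, we determine the cost of using one deterministic codebook for all
inputs and all convex distortion balls at once. For every log-concave codebook
distribution it is exactly one bit per symbol, up to logarithmic terms. This
identifies the exponential dependence on the dimension in the Danzer--Rogers
piercing problem.
Third, every source, with no assumptions, has one deterministic codebook that
is within $\log_2 6$ bits per symbol of optimal for all norms, again up to
logarithmic terms.

\section{Introduction}

\subsection{Universal Quantization and General Norms}

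A universal quantizer is designed with no knowledge of the data, and it leaves
all adaptation to the lossless code that follows it. For squared error, a good
dithered lattice quantizer of large dimension loses at most about half a bit
per symbol when used in this way, whatever the source \cite{ziv,zf}.
Kontoyiannis and Zamir \cite{kz} replaced the lattice by a random codebook with
a nearly flat distribution, and they obtained a source-independent bound on the
loss for general single-letter difference distortion measures. Their codebook
distribution depends on neither the source nor the distortion measure. This led
them to picture a codebook that is fixed first, with the distortion criterion
and the source chosen afterwards.

That picture raises two questions.
(a)~Can a codebook with this performance be searched efficiently?
(b)~Does the performance survive when the distortion measure and the data
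really are chosen after the codebook has been drawn?
We consider both for an arbitrary norm on $\RL^n$. Examples are the operator
norm of a matrix, and the largest error over a list of linear queries. Such a
norm couples all the coordinates, so the usual remedy of cutting the data into
short blocks is not available.

On question (a), efficient codes are known for memoryless sources with
single-letter distortion \cite{ku}, and for simulating memoryless channels
\cite{polarsim}. For a general convex body, very thin coverings of space exist
\cite{rogers}, even by a lattice \cite{orw,openai}, but these results give no
fast way to find a translate that contains a given point. Dadush \cite{dadush}
constructs lattice coverings of density $2^{O(n)}$ in time $2^{O(n)}$.
Replacing the body by an inscribed ellipsoid or box is fast, but it can cost
order $\log n$ bits per symbol. We know of no earlier polynomial-time quantizer
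for general norms with a proven loss of even $O(1)$ bits per symbol.

On question (b), codes that serve many distortion measures on a finite alphabet
appear in \cite{yk,mw,merhav}, and distortion information available only to the
encoder is studied in \cite{mwz}. The closest result is that of Harbuzova,
Ordentlich and Polyanskiy \cite{hop}. For a Gaussian source they show, by a
non-constructive argument, that one codebook is within $0.11$ bit per symbol of
optimal for all Hilbert norms. Hilbert norms have about $n^2$ parameters, which
is few enough for a union bound; general norms are far more numerous.
If a match is required for every input, (b) becomes the Danzer--Rogers problem:
how many points are needed to meet every convex subset of $[0,1]^n$ of volume
$\epsilon$? The known upper bound is
$O_n(\epsilon^{-1}\log\epsilon^{-1})$ \cite{bw,sw}. Its proof passes through
inscribed boxes, so the implied constant is of the form $n^{O(n)}$, which again
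means order $\log n$ bits per symbol.

\subsection{Discussion of Main Results}

Let $K$ be the set of allowed errors, a ball of the given norm. A codeword drawn
uniformly from the unit cube falls in $x+K$ with probability $\vol K$, so the
index of the first match takes about $\log(1/\vol K)$ bits. Theorem~1 gives a
polynomial-time encoder and decoder whose expected description length is at most
\[
\log\frac{1}{\vol K}+O(n^{1-c})\quad\mbox{bits},
\]
where $c>0$ is an absolute constant. Only the encoder sees $K$. When the output
is entropy-coded, the rate for an arbitrary source $X$ is at most
\[
I(X;X+Z)+O(n^{1-c})\quad\mbox{bits},
\]
where the noise $Z$ is uniform on a slightly shrunken copy of $K$. This is the
rate of an ideal dithered lattice whose cell has the shape of $K$, and it is
the counterpart of the rate found in \cite{kz}. It exceeds the rate-distortion
function by at most $1+o(1)$ bits per symbol. The entropy-coding gain can also
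be realized in polynomial time, given a model of $X+Z$ that predicts any
coordinate from any set of the others.

The proof rests on Theorem~4, which shows how to describe a sample from an
arbitrary distribution on $n$ symbols, given its conditional marginals, at a
cost close to a relative entropy. If the coordinates are revealed in random
order, then a block of up to $\sqrt n$ of them is close to independent given the
earlier ones, in the sense that few symbols need to be changed to make it so.
The encoder therefore sends a {\em draft} of each block with exactly independent
coordinates, using a polar transform. It then repairs a few symbols to restore
the right joint distribution. For the uniform distribution on a convex body, the
conditional marginals are ratios of volumes, and these can be estimated in
polynomial time.

The randomness of this quantizer can be fixed in advance for any family of
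$2^s$ norms, at a cost of about $\log s$ bits (Corollary~1). For the family of
{\em all} norms the answer is different. Theorem~2 shows that for every
log-concave distribution $Q$ there is a deterministic codebook in which the index
$N(S)$ of the first codeword in $S$ satisfies
\[
\log N(S)\leq \log\frac{1}{Q(S)}+n+O(\log n)+\log\log\frac{2}{Q(S)}
\quad\mbox{for every convex set $S$,}
\]
and that the term $n$ cannot be lowered by more than $O(\log n)$. A fresh random
codebook needs only the first term on the right. So choosing the distortion ball
after the codebook costs one bit per symbol.

Finally, the entropy code in \cite{kz} depends on the distortion measure even
though the codebook does not. Theorem~3 removes that dependence. Every source
has a single codebook whose index, sent with a fixed code for the integers, is
within $\log 6$ bits per symbol of optimal for every norm. Thus the bounded loss
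found in \cite{hop} needs neither a Gaussian source nor a Hilbert norm, although
our constant is larger.

Section~2 states the results, and Section~3 compares the rates with the
rate-distortion function. Section~4 proves Theorem~4 and derives Theorem~1 from
it. Section~5 proves Theorems~2 and~3. Section~6 lists what remains open.

\section{The Performance of Universal Codebooks}

\subsection{Notation and Definitions}

Throughout, $n\geq2$, logarithms are to base 2, and rates are in bits per block.
We write $H(\cdot\|\cdot)$ for relative entropy, $h$ for differential entropy,
$h_2$ for the binary entropy function, and $\|\mu-\mu'\|\in[0,1]$ for total
variation distance. The constant $C$ may change from line to line.

A {\em body} is a compact convex subset of $\RL^n$ with nonempty interior. The
letter $K$ always denotes a body with $K=-K$, and $\|\cdot\|_K$ is the norm with
unit ball $K$. A point $y$ {\em matches} $x$ if $y\in x+K$; the distortion level
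is absorbed in the size of $K$. A source is any random vector $X$ in $\RL^n$, and
its rate-distortion function is
\[
R(K)=\inf\{I(X;Y)\;:\;E\|X-Y\|_K\leq 1\}.
\]
This benchmark constrains only the mean distortion, whereas our codes meet the
distortion constraint with probability one.

A {\em codebook} is a sequence $y_1,y_2,\ldots$ in $\RL^n$. For a set $S$ we let
$N(S)=\inf\{i:y_i\in S\}$.

\subsection{Quantization in Polynomial Time}

Fix a constant $\kappa$ and an integer $1\leq b\leq\kappa\log n$. Reproductions
will lie in $A^n$, where $A=\{0,2^{-b},\ldots,1-2^{-b}\}$. For $u\in[0,1)^n$, let
$[u]\in A^n$ be obtained by rounding each coordinate down. The pair $(x,K)$ is
{\em admissible} if
\[
n2^{-b}[-1,1]^n\subset K\qquad\mbox{and}\qquad x+K\subset[0,1)^n.
\]
Up to scaling, this asks that the range of the data and the diameter of $K$ be
at most polynomially larger than the inradius of $K$. Let $Z$ be uniform on
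$K'=(1-1/n)K$ and independent of the source, and let $\pi_x$ be the distribution
of $[x+Z]$. For an admissible pair, $\pi_x$ is supported in $x+K$.

A {\em predictor} $q$ takes a set $J\subset\{1,\ldots,n\}$, values $y_J\in A^J$
and an index $i\notin J$, and returns a distribution $q_i(\cdot|y_J)$ on $A$. We
call $y_J$ the {\em context}. The answers need not be consistent with a joint
distribution; order-agnostic neural models \cite{uria,ardm} are of this kind. The
{\em flat} predictor always returns the uniform distribution. For a distribution
$\pi$ on $A^n$, define
\begin{equation}
H(\pi\|q)=E\sum_{k=1}^n\log\frac{1}{q_{\sigma(k)}(Y_{\sigma(k)}|Y_{J_k})}-H(\pi),
\qquad J_k=\{\sigma(1),\ldots,\sigma(k-1)\},
\label{eq:pred}
\end{equation}
where $Y\sim\pi$ and $\sigma$ is an independent uniform permutation. This is the
redundancy of lossless coding with $q$ in a random order. If $q$ gives the
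conditional marginals of a distribution $Q$, it equals the usual $H(\pi\|Q)$.

The encoder is given $x$ and a separation oracle for $K$. The oracle either
confirms that a point lies in $K$ or returns a hyperplane separating it from $K$.
The encoder and decoder both have $q$. They also share a random string $\omega$
of polynomial length, independent of the input, which plays the part of the
dither or the random codebook. The encoder may toss private coins as well. We
count each oracle call, predictor call, arithmetic operation and toss of a
biased coin as one step.

\head{Theorem~1. Polynomial-Time Universal Quantization}:
There is an absolute constant $c>0$, and there are an encoder and a decoder that
run in time polynomial in $n$, with the following properties. For every
admissible $(x,K)$ the encoder sends a prefix-free description of length $\ell$.
From it the decoder, which knows neither $x$ nor $K$, recovers a point $Y$ that
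always lies in $x+K$. Moreover, with $C$ depending only on $\kappa$:
\begin{itemize}
\item[(i)] $E\ell\leq H(\pi_x\|q)+Cn^{1-c}$. For the flat predictor,
\[
E\ell\leq\log\frac1{\vol K}+Cn^{1-c}.
\]
\item[(ii)] Let $X$ be any source for which $(X,K)$ is almost surely admissible,
and let $\nu$ be the distribution of $[X+Z]$. Then
\[
E\ell\leq I(X;X+Z)+H(\nu\|q)+Cn^{1-c}.
\]
\item[(iii)] For the same sources, the flat predictor gives
\[
H(Y|\omega)\leq I(X;X+Z)+Cn^{1-c}.
\]
\end{itemize}

Part (iii) is the arrangement of \cite{ziv,kz}: a quantizer that ignores the
source statistics is followed by an ideal entropy coder. In part (ii) the whole
system is efficient, and an imperfect model costs only its lossless redundancy.

\head{Corollary~1. Searchable Codebooks and Coverings}:
\begin{itemize}
\item[(i)] Let ${\cal K}$ be a family of at most $2^s$ symmetric bodies, $s\geq1$,
each containing $2n2^{-b}[-1,1]^n$. There is a random codebook, specified by a
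table of size polynomial in $n$ and $s$, that has the following property with
probability at least $1-2^{-n}$. For every $K\in{\cal K}$ and every $x$ with
$x+K\subset[0,1)^n$, it contains a match with index at most
$s2^{Cn^{1-c}}/\vol K$. A randomized algorithm finds such an index, with
probability at least $1-2^{-n}$, in time polynomial in $n$ and $s$.
\item[(ii)] Let $K$ be any symmetric body, given by a separation oracle and the
radii of an inner and an outer ball. In polynomial time, with probability at
least $1-2^{-n}$, one can construct a periodic covering of $\RL^n$ by translates
of $K$ with density at most $2^{Cn^{1-c}}$. For any given point, a translate
containing it is found in polynomial time with probability at least $1-2^{-n}$.
\end{itemize}

\subsection{Fixed Codebooks}

We now ask one deterministic codebook to serve every input and every distortion
ball. In the next two theorems $C$ is an absolute constant.

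\head{Theorem~2. A Fixed Codebook Costs One Bit per Symbol}:
Let $Q$ be a probability measure on $\RL^n$ with a log-concave density.
\begin{itemize}
\item[(i)] There is a codebook such that, for every convex set $S$ with $Q(S)>0$,
\[
N(S)\leq Cn^8\,\frac{2^n}{Q(S)}\log\frac{2}{Q(S)}.
\]
\item[(ii)] For every codebook and every $0<\epsilon\leq n^{-5n}$, there are a
point $x$ and a symmetric body $K$ with
\[
Q(x+K)\geq\epsilon\qquad\mbox{and}\qquad N(x+K)>\frac{1}{96n}\,\frac{2^n}{\epsilon}.
\]
\end{itemize}

Part (i) covers Gaussian and uniform codebook distributions, and every distortion
measure that is convex in the reproduction. Take $Q$ uniform on the cube, and
suppose that $\epsilon\leq n^{-5n}$ and $\log\log(1/\epsilon)=o(n)$. Then the
theorem says that the least number of points meeting all convex subsets of
$[0,1]^n$ of volume at least $\epsilon$ is $(2+o(1))^n/\epsilon$.

\head{Theorem~3. One Codebook for a Given Source and All Norms}:
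For every source $X$ there is a codebook such that, for every symmetric body $K$,
\[
E\log N(X+K)\leq R(K)+n\log 6+C\log(n+R(K)).
\]

Sending the index with Elias' code \cite{elias} changes only the constant $C$.

\section{The Rate Loss}

The following bound adapts the argument of \cite{ziv,zf} to a general norm.

\head{Lemma~1. Additive Uniform Noise}:
Let $W$ be independent of $X$ and uniform on a body $L\subset aK$, where $a>0$. Then
\[
I(X;X+W)\leq R(K)+\log\frac{(1+a)^n\vol K}{\vol L}+\log(e\sqrt n).
\]

\head{Proof.}
Take any $Y$ with $E\|X-Y\|_K\leq1$, and let $W$ be independent of $(X,Y)$. Then
\begin{equation}
I(X;X+W)\leq I(X;Y)+I(X;X+W|Y)\leq I(X;Y)+h(X-Y+W)-\log\vol L.
\label{eq:ziv}
\end{equation}
The vector $V=X-Y+W$ has $E\|V\|_K\leq1+a$. Compare its density with the one
proportional to $e^{-\lambda\|v\|_K}$, for $\lambda=n/(1+a)$. Since
$\int e^{-\lambda\|v\|_K}dv=n!\,\lambda^{-n}\vol K$, this gives
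$h(V)\leq\log[n!\,(e/n)^n(1+a)^n\vol K]$. Finally, $n!\,(e/n)^n\leq e\sqrt n$.
\qed

\medskip

Take $L=K'$ and $a=1$, and note that $\vol K'\geq\frac14\vol K$. The mutual
information in Theorem~1 therefore satisfies
\[
I(X;X+Z)\leq R(K)+n+O(\log n)
\]
for every source and every norm.

\head{Example. Squared Error.}
Let $K$ be the Euclidean ball of radius $\sqrt{nD}$, and in (\ref{eq:ziv}) take
$W=Z$ and $E|X-Y|^2\leq nD$. Then $E|X-Y+Z|^2\leq2nD$, so
$h(X-Y+Z)\leq\frac n2\log(4\pi eD)$. Also
$\log\vol K'=\frac n2\log(2\pi eD)-O(\log n)$. The loss relative to the
mean-square rate-distortion function is at most $n/2+O(\log n)$, which is the
classical half a bit per symbol.

\head{Example. Linear Queries.}
Suppose the encoder must preserve $n$ linearly independent functionals of the
data, each to a given accuracy, and the decoder does not know which ones. Then
$K$ is a parallelepiped. Its largest inscribed ellipsoid is smaller in volume by
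a factor $(\Theta(n))^{n/2}$. A reduction to weighted squared error through that
ellipsoid loses $\frac12\log n-O(1)$ bits per symbol against $\log(1/\vol K)$.
For admissible pairs, Theorem~1 loses $O(n^{-c})$.

\section{Describing a Sample with Dependent Coordinates}

\subsection{Preliminaries}

With shared randomness, a sample from $\pi$ can be described to a decoder that
knows only $Q$ in about $H(\pi\|Q)$ bits \cite{hjmr,leg}. The general methods
take exponential time, and some assumption is needed to do better \cite{at}. We
will assume that the conditional marginals of $\pi$ are available.

The starting point is the case of independent bits. The construction is that of
Sriramu, Barsz, Polito and Wagner \cite{polarsim}. We need a quantitative version
in which the biases are arbitrary and unknown to the decoder, and we prove it in
Appendix~A.

\head{Lemma~2. Independent Bits}:
Let $r\geq2$ be a power of two and let $w=r^3$. Suppose that only the encoder
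knows $p_1,\ldots,p_w\in[0,1]$. There is a polynomial-time prefix-free scheme,
with shared randomness, whose output is a vector of independent bits with means
$p_1,\ldots,p_w$. Its expected length is at most
\[
\sum_{i=1}^w\big(1-h_2(p_i)\big)+Cwr^{-1/70}.
\]

We also need to estimate volumes. The ellipsoid method either certifies that a
convex set has tiny volume or puts it in a well-rounded position
\cite[Sec.~4.6]{gls}. In the second case the algorithm of \cite{dfk} applies.
Together they give the following.

\head{Theorem~A. Volume Estimation.} \cite{dfk,gls}:
Let $S\subset[0,1]^n$ be a closed convex set given by a separation oracle, and
let $\eta,\theta,\delta\in(0,1)$. A randomized algorithm returns $v\geq0$ such
that $|v-\vol S|\leq\eta\vol S+\theta$ with probability at least $1-\delta$. Its
running time is polynomial in $n$, $1/\eta$, $\log(1/\theta)$ and $\log(1/\delta)$.

\subsection{Results}

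Let $\pi$ be a distribution on $A^n$. A predictor $\hat\pi$ is {\em accurate for
$\pi$} if $\hat\pi_i(\cdot|y_J)$ is within $n^{-4}$ in total variation of the true
conditional marginal whenever the context has probability
$\pi(y_J)\geq2^{-2nb}$.

\head{Theorem~4. Describing a Sample in Polynomial Time}:
Let $\pi$ be any distribution on $A^n$. Suppose the encoder has a predictor
$\hat\pi$ that is accurate for $\pi$, and both sides have a predictor $q$. There is
a polynomial-time prefix-free scheme, with shared randomness, whose output has a
distribution within $n^{-3}+2^{-nb}$ of $\pi$ in total variation. Its expected
length is at most
\[
H(\pi\|q)+Cn^{1-c},
\]
where $c>0$ is absolute and $C$ depends only on $\kappa$. The decoder does not
depend on $\pi$ or $\hat\pi$. If $\hat\pi$ gives the exact conditional marginals,
the output has distribution exactly $\pi$.

\medskip

Theorem~1 and its corollary are derived next, and the proof of Theorem~4 follows
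them.

\head{Proof of Theorem~1.}
We apply Theorem~4 to $\pi=\pi_x$. The probability of a context equals
$\vol((x+K')\cap B)/\vol K'$ for a box $B$, and there are at most $(2^b+1)^n$ such
boxes. Since $\vol K'\geq2^{-nb}$, a context of probability at least $2^{-2nb}$
corresponds to a volume of at least $2^{-3nb}$. Estimate the volumes by Theorem~A with
\[
\eta=n^{-4}/2,\qquad\theta=\eta\,2^{-3nb-b},\qquad\delta=2^{-n}(2^b+1)^{-n}.
\]
Define $\hat\pi_i(\cdot|y_J)$ by normalizing the $2^b$ relevant estimates, or as
uniform if they all vanish. We may regard the estimates for all boxes as drawn in
advance, although the encoder computes only the polynomially many that it uses.
With probability at least $1-2^{-n}$ all of them meet their error bound. In that
case, in any context of probability at least $2^{-2nb}$, the $2^b$ errors add up
to at most $2\eta$ times the volume of the context. Hence $\hat\pi$ is accurate.

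The encoder runs the scheme and inspects the result before sending anything. One
flag bit lets it send a point of $A^n$ verbatim instead. If the output is not in
$x+K$, it sends $[x]$ verbatim. Otherwise, if the description is longer than $nb$
bits, it sends the output verbatim. Thus $Y\in x+K$ and $\ell\leq nb+1$ always.
The probability that $\hat\pi$ is inaccurate or that $[x]$ is substituted is
$O(n^{-3})$, so these events add $O(1)$ to $E\ell$. The distribution of $Y$ is
within $O(n^{-3})$ of $\pi_x$.

This proves the first claim of (i). For the flat predictor,
$H(\pi_x\|q)=nb-H(\pi_x)$. Every atom of $\pi_x$ has mass at most
$2^{-nb}/\vol K'$, so $H(\pi_x\|q)\leq\log(1/\vol K)+2$.

For (ii), the first term of (\ref{eq:pred}) is linear in $\pi$. Therefore
\begin{equation}
E\,H(\pi_X\|q)=H(\nu\|q)+I(X;[X+Z])\leq H(\nu\|q)+I(X;X+Z).
\label{eq:avg}
\end{equation}

For (iii), when $q$ is flat we include in $\omega$ a dither $U$, uniform on $A^n$.
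The encoder describes $Y-U$, with subtraction modulo 1, and the decoder adds $U$
back. This only relabels the symbols in each coordinate, so the bounds above are
unchanged. Let $\ell_\omega(y)$ be the length of the shortest description that
decodes to $y$. Averaging over $U$ and using Kraft's inequality gives
$E\,2^{-\ell_\omega(y)}\leq2^{-nb}$ for each $y$. Let $\nu'$ be the distribution
of $Y$, and consider the weights $\nu'(y)2^{nb-\ell_\omega(y)}$. Their sum
$M_\omega$ has mean at most 1. Using the normalized weights as a coding
distribution given $\omega$, we get
\[
H(Y|\omega)\leq H(\nu')-nb+E\ell+E\log M_\omega\leq H(\nu')-nb+E\ell.
\]
Since $\|\nu'-\nu\|=O(n^{-3})$, we have $H(\nu')\leq H(\nu)+O(1)$. Now apply (ii)
with $H(\nu\|q)=nb-H(\nu)$.
\qed

\head{Proof of Corollary~1.}
(i) The pair $([x],K')$ is admissible and $[x]+K'\subset x+K$. So it suffices to
serve at most $2^{s+nb}$ pairs. Fix one of them, use the flat predictor, and let
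$\lambda=E\ell$. By Theorem~1, $\lambda\leq\log(1/\vol K)+Cn^{1-c}$, and also
$\lambda\leq nb+1$. Markov's inequality gives
$\Pr\{\ell\leq\lambda+1\}\geq2\delta$, where $\delta=1/(2nb+4)$. Call $\omega$ good
for the pair if $\Pr\{\ell\leq\lambda+1\,|\,\omega\}\geq\delta$. A random $\omega$
is good with probability at least $\delta$.

The table consists of $t=\lceil(s+nb+n)/\delta\rceil$ independent strings $\omega$.
With probability at least $1-2^{-n}$, every pair has a good one among them. List
all combinations of a table entry and a binary string, in order of the length of
the string. The codeword of a combination is the decoder's output, or the origin
if the string is not a valid description. A description of length at most
$\lambda+1$ then has index at most $t2^{\lambda+2}$. To find one, run the encoder
$\lceil n/\delta\rceil$ times with each table entry and keep the shortest result.

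(ii) By \cite[Sec.~4.6]{gls}, we can compute a linear map after which
\[
\frac{1}{4n^3}[-1,1]^n\subset K\subset\frac1{2n}[-1,1]^n.
\]
Linear maps do not change the density of a covering. Apply (i) with $s=1$ and
$b=\lceil\log(8n^4)\rceil$. It covers the cube $[\frac1{2n},1-\frac1{2n})^n$, whose
volume is at least $1/4$, by $2^{Cn^{1-c}}/\vol K$ translates of $K$. Tile $\RL^n$
with copies of this cube.
\qed

\head{Proof of Theorem~4.}
We may assume $n\geq64$; for smaller $n$, sample with $\hat\pi$ and send the result
verbatim. Let $r$ be the largest power of two with $w=r^3\leq\sqrt n$, and put
$\beta=b+\lceil\log n\rceil$.

\head{Step 1: Independent symbols.}
Suppose the encoder knows distributions $\mu_1,\ldots,\mu_w$ on $A$, and both sides
know distributions $q_1,\ldots,q_w$ on $A$. Since $2^\beta/n\geq2^b$, both sides can
compute integers $m_i(a)\geq1$ with
\[
\sum_{a\in A}m_i(a)=2^\beta,\qquad
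\tilde q_i(a):=2^{-\beta}m_i(a)\geq(1-1/n)\,q_i(a).
\]
For each $i$, assign $m_i(a)$ of the strings in $\{0,1\}^\beta$ to the symbol $a$,
and spread the mass $\mu_i(a)$ evenly over them. The resulting distribution on
strings has entropy $\beta-H(\mu_i\|\tilde q_i)$.

Generate the $w$ strings together, one bit position at a time. Given the earlier
positions, the next $w$ bits must be independent, with means that the encoder can
compute. So Lemma~2 applies, with fresh shared randomness each time. The decoder
obtains a sample from $\mu_1\times\cdots\times\mu_w$. By the chain rule for entropy,
the expected length is at most
\begin{equation}
\sum_{i=1}^wH(\mu_i\|\tilde q_i)+C\beta wr^{-1/70}.
\label{eq:product}
\end{equation}

\head{Step 2: The scheme.}
The two sides share a uniform permutation $\sigma$ and an independent offset $\tau$,
uniform on $\{1,\ldots,w\}$. Coordinate $\sigma(k)$ is handled at {\em time} $k$.
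Blocks of $w$ consecutive times begin at $\tau,\tau+w,\ldots$, as long as they fit
in $\{1,\ldots,n\}$. Let
\[
\mu'_k=\hat\pi_{\sigma(k)}(\cdot|Y_{J_k}).
\]
At each of the fewer than $2w$ times outside the blocks, the encoder draws
$Y_{\sigma(k)}$ from $\mu'_k$ and sends it verbatim.

For a time $k$ in the block that begins at time $j$, let
\[
\mu_k=\hat\pi_{\sigma(k)}(\cdot|Y_{J_j}),\qquad q_k=q_{\sigma(k)}(\cdot|Y_{J_j}).
\]
These use only symbols from before the block, which the decoder already has. The
encoder first uses Step~1 to send a draft $(\tilde Y_k)$ of the block, with
independent components $\tilde Y_k\sim\mu_k$. It then passes through the block in
order. At time $k$ it takes a maximal coupling of $\mu_k$ and $\mu'_k$, and draws
$Y_{\sigma(k)}$ from its conditional distribution given that the first component is
$\tilde Y_k$. If $Y_{\sigma(k)}\neq\tilde Y_k$, it sends a {\em repair}, consisting of
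a flag, the time and the new symbol. A repair takes $\beta+1$ bits, and one more bit
ends the block.

Given $\sigma$, $\tau$ and the symbols before the block, $\tilde Y_k$ is independent
of the earlier draft symbols. It is therefore independent of the earlier final
symbols of the block too. It follows that, given $\sigma$, $\tau$ and $Y_{J_k}$, the
symbol $Y_{\sigma(k)}$ has distribution $\mu'_k$, and a repair occurs with probability
$\|\mu_k-\mu'_k\|$. Together with (\ref{eq:product}), this gives
\begin{equation}
E\ell\leq E\Phi+C\beta nr^{-1/70}+2wb+n/w,
\label{eq:length}
\end{equation}
where
\[
\Phi=\sum_k\Big[H(\mu_k\|\tilde q_k)+(\beta+1)\|\mu_k-\mu'_k\|\Big]
\]
and the sum runs over the times inside blocks.

\head{Step 3: Exact marginals.}
Suppose $\hat\pi$ is exact. Then $Y\sim\pi$, independently of $(\sigma,\tau)$. Define
\[
D_j=E\,H\big(\pi_{\sigma(j)}(\cdot|Y_{J_j})\,\big\|\,q_{\sigma(j)}(\cdot|Y_{J_j})\big),
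\qquad
H_j=H(Y_{\sigma(j)}\,|\,Y_{J_j},\sigma).
\]
We have $D_j\geq0$, and $\sum_jD_j=H(\pi\|q)$ by the chain rule.

For $k\geq j$, the pairs $(J_j,\sigma(k))$ and $(J_j,\sigma(j))$ have the same
distribution. So in a block that begins at $j$, each of the $w$ terms
$H(\mu_k\|q_k)$ has mean $D_j$. A block begins at $j$ with probability at most $1/w$.
Replacing $q_k$ by $\tilde q_k$ costs at most $-\log(1-1/n)\leq2/n$ per term. Hence
\begin{equation}
E\sum_kH(\mu_k\|\tilde q_k)\leq H(\pi\|q)+2.
\label{eq:main}
\end{equation}

To count repairs, fix $\tau$. The same symmetry gives
$H(Y_{\sigma(k)}|Y_{J_j},\sigma)=H_j$ for $k\geq j$. Since conditioning reduces
entropy, $b\geq H_1\geq\cdots\geq H_n\geq0$. For $k$ in the block that begins at $j$,
it also follows that
\[
E\,H(\mu'_k\|\mu_k)=H_j-H_k\leq H_j-H_{j+w-1}.
\]
There are at most $n/w$ blocks, and their decrements $H_j-H_{j+w-1}$ add up to at
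most $b$. The inequalities of Pinsker, Jensen and Cauchy--Schwarz now give
\begin{equation}
E\sum_k\|\mu_k-\mu'_k\|\leq w\sum_{\rm blocks}\sqrt{H_j-H_{j+w-1}}
\leq\sqrt{nwb}\leq n^{3/4}\sqrt b.
\label{eq:repairs}
\end{equation}
Since $r\geq n^{1/6}/2$ and $\beta=O(\log n)$, the bounds
(\ref{eq:length})--(\ref{eq:repairs}) prove the theorem in this case, with $c=1/500$.

\head{Step 4: Accurate marginals.}
Call $y$ rare if $\pi(y)<2^{-2nb}$. The rare strings have total probability at most
$2^{-nb}$. Every context taken from any other string has probability at least
$2^{-2nb}$. Couple the exact and approximate samplers one time at a time. This shows
that, given $(\sigma,\tau)$, the distribution of $Y$ is within $n^{-3}+2^{-nb}$ of $\pi$.

For either predictor, $\Phi$ is a function of $(\sigma,\tau,Y)$. Its values lie in
$[0,n(2\beta+1)]$, because $\tilde q_k\geq2^{-\beta}$. If $Y$ is not rare, replacing
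exact marginals by accurate ones changes each term of $\Phi$ by
$O(\beta n^{-4}+h_2(n^{-4}))$. So $E\Phi$ differs from its value in Step~3 by $O(1)$,
and (\ref{eq:length}) completes the proof.
\qed

\head{Remark:}
The telescoping of entropies along a random order is the idea behind the pinning
lemma \cite{montanari,rt}. Anari, Gao and Rubinstein \cite{agr} use it to sample in
parallel from conditional marginals, by guessing symbols and then checking them. The
sequential coupling used for the repairs is Marton's \cite{marton}.

\section{Fixed-Codebook Performance}

The codebooks are built to meet every polytope of substantial measure with about
$2^{n/2}$ vertices. Restricting attention to such polytopes loses a factor $2^{n/2}$ in
volume. Meeting all of them at once costs another factor $2^{n/2}$. We use three known
results.

\head{Theorem~B. Nets.} \cite{hw,behw}:
Let $Q$ be a probability measure, and let ${\cal F}$ be a class of sets of VC dimension
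at most $v$. For $0<\epsilon\leq1/2$, some set of at most
$Cv\epsilon^{-1}\log\epsilon^{-1}$ points meets every $F\in{\cal F}$ with
$Q(F)\geq\epsilon$. (The usual measurability condition holds for the half-spaces and
polytopes used below.)

\head{Theorem~C. Polytopes with Few Vertices.} \cite{kupavskii}:
The polytopes in $\RL^n$ with at most $m$ vertices, $m\geq2$, form a class of VC
dimension at most $Cn^2m\log m$.

\head{Theorem~D. The Ball Is Hardest to Fill.} \cite{macbeath}:
For a body $T$ and $m>n$, consider the largest fraction of its volume occupied by a
polytope contained in $T$ with at most $m$ vertices. This fraction is smallest when $T$
is a Euclidean ball.

\subsection{Four Lemmas}

\head{Lemma~3}:
There is an integer $m\leq Cn^32^{n/2}$ such that every body $T$ contains a polytope $L$
with at most $m$ vertices and $\vol L\geq2^{-n/2}\vol T$. If $T=-T$, we may take $L=-L$.

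\head{Proof.}
Let $v_n$ be the volume of the unit ball. A cap
$\{u:\langle u,\theta\rangle\geq2^{-1/2}\}$ of the unit sphere projects onto an
$(n-1)$-dimensional ball of radius $2^{-1/2}$. The whole sphere has area
$nv_n\leq2nv_{n-1}$. So the cap has normalized measure at least $2^{-n/2}/(2n)$.
Half-spaces have VC dimension $n+1$, and by Theorem~B some $Cn^32^{n/2}$ points of the
sphere meet all these caps. Their convex hull contains the ball of radius $2^{-1/2}$.
This proves the claim for the ball, and Theorem~D extends it to every $T$. In the
symmetric case, pass to the convex hull of $L\cup(-L)$ and double $m$.
\qed

\head{Lemma~4}:
For every probability measure $Q$ on $\RL^n$ there is a codebook such that, for every
polytope $L$ with at most $m$ vertices and $Q(L)>0$,
\[
N(L)\leq Cn^6\,\frac{2^{n/2}}{Q(L)}\log\frac{2}{Q(L)}.
\]

\head{Proof.}
By Theorem~C these polytopes have VC dimension $v\leq Cn^62^{n/2}$. List the sets
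given by Theorem~B for $\epsilon=2^{-1},2^{-2},\ldots$, one after another. If $j\geq1$
is the least integer with $2^{-j}\leq Q(L)$, then
$N(L)\leq\sum_{i\leq j}Cvi2^i\leq2Cvj2^j$, and $2^j\leq2/Q(L)$.
\qed

\medskip

The next lemma is a standard property of log-concave densities. Appendix~B gives a
short proof.

\head{Lemma~5}:
If $f$ is a log-concave probability density on $\RL^n$, there are a body $T$ and a
number $t>0$ such that $f\geq t$ on $T$ and $t\vol T\geq1/(4n)$.

\medskip

The last lemma finds a large convex set with no codewords. Its factor $2^n$ comes from
the balls with diameter $[0,u]$, which Elekes \cite{elekes} used to bound the volume of
a convex hull.

\head{Lemma~6}:
Let ${\cal E}$ be an ellipsoid centered at the origin, and let $G$ be a body. If
$M\vol{\cal E}\leq2^{n-1}\vol G$, then for any points $y_1,\ldots,y_M$ there are $x\in G$
and a symmetric body $K\subset{\cal E}$ such that $\vol K\geq\frac13\vol{\cal E}$ and
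$x+K$ contains none of the $y_i$.

\head{Proof.}
After a linear map, ${\cal E}$ is the unit ball. For $x\in G$, let
\[
K_x=\{u\in{\cal E}\;:\;|\langle u,y_i-x\rangle|<|y_i-x|^2\ \mbox{ for all }i\}.
\]
This set is symmetric and convex, and it contains no $y_i-x$. For fixed $u$, the set
$\{z:|\langle u,z\rangle|\geq|z|^2\}$ is the union of the two balls with diameters
$[0,u]$ and $[0,-u]$. Its volume is $2(|u|/2)^n\vol{\cal E}$. So for $x$ uniform on $G$,
\[
E\vol({\cal E}\setminus K_x)
\leq\frac{2^{1-n}M\vol{\cal E}}{\vol G}\int_{\cal E}|u|^n\,du
\leq\int_{\cal E}|u|^n\,du=\frac12\vol{\cal E}.
\]
Choose $x$ with $\vol K_x\geq\frac12\vol{\cal E}$. Let $K$ be the closure of $K_x$,
scaled by a factor slightly less than 1.
\qed

\subsection{Proofs of Theorems 2 and 3}

\head{Proof of Theorem~2.}
(i) Use the codebook of Lemma~4. The measure $Q$ conditioned on $S$ has a log-concave
density, which we take to vanish outside $S$. Apply Lemma~5 to this density, and then
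Lemma~3 to the resulting body $T\subset S$. We obtain a polytope $L\subset S$ with at
most $m$ vertices and
\[
Q(L)\geq Q(S)\,t\vol L\geq\frac{2^{-n/2}}{4n}\,Q(S).
\]
Since $N(S)\leq N(L)$, Lemma~4 gives the bound.

(ii) Apply Lemma~5 to the density of $Q$. By John's theorem, $T$ contains an ellipsoid
${\cal E}_0$ of volume at least $n^{-n}\vol T$. Move the origin to its center. Then
\[
t\vol({\cal E}_0/n)\geq n^{-2n}/(4n)\geq3\epsilon,
\]
so some centered ellipsoid ${\cal E}\subset{\cal E}_0/n$ has $t\vol{\cal E}=3\epsilon$.
Let $G=(1-1/n)T$. By convexity $G+{\cal E}\subset T$, and $t\vol G\geq1/(16n)$. Hence
\[
\frac{2^{n-1}\vol G}{\vol{\cal E}}\geq\frac{2^n}{96n\epsilon}.
\]
Lemma~6 gives a set $x+K\subset T$ that misses the first
$\lfloor2^n/(96n\epsilon)\rfloor$ codewords. Its measure is
$Q(x+K)\geq t\vol K\geq\epsilon$.
\qed

\head{Remark:}
The loss also appears at bounded rates. Let $Q$ be uniform on the unit ball, and apply
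Lemma~6 with balls ${\cal E}$ and $G$ of radii $\lambda$ and $1-\lambda$. Every codebook
then has a set $S=x+K$ with $Q(S)\geq\lambda^n/3$ and
$N(S)>2^{n-1}(1-\lambda)^n\lambda^{-n}$. Asymptotically, this is a loss of at least
$1+\log(1-\lambda)$ bits per symbol at a random-coding rate of at most $\log(1/\lambda)$
bits per symbol.

\head{Proof of Theorem~3.}
As in \cite{sg}, the codebook is modeled on the source itself: we apply Lemma~4 to the
distribution $P$ of $X$. Given $K$ with $R(K)<\infty$, let $L\subset K$ be the symmetric
polytope of Lemma~3. Let $W$ be uniform on $L/2$ and independent of $X$. Draw $X'$ from
the conditional distribution of $X$ given $X+W$, conditionally independently of $X$.

Both $X$ and $X'$ lie in $X+W+L/2$ almost surely, so $X'\in X+L$. Also $X'\sim P$. Any
distribution supported on $x+L$ has relative entropy at least $\log(1/P(x+L))$ with
respect to $P$. Therefore
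\[
I_0:=E\log\frac{1}{P(X+L)}\leq I(X;X')\leq I(X;X+W)
\leq R(K)+n\log3+\frac n2+\log(e\sqrt n),
\]
where the last step is Lemma~1 with $a=1/2$. Each $x+L$ is a polytope with at most $m$
vertices. By Lemma~4 and Jensen's inequality,
\[
E\log N(X+K)\leq E\log N(X+L)\leq I_0+\frac n2+\log(1+I_0)+O(\log n).
\]
The two bounds together prove the theorem.
\qed

\section{Limits of the Results}

The exponent $c$ given by our proof is small, and volume estimation is slow in
practice. Theorem~1 shows that polynomial time is possible; it is not a practical
design. Its part (ii) needs a model that can predict the coordinates in any order. We
do not know whether the same redundancy is attainable with a model that predicts only
from left to right.

The codebooks of Theorems~2 and~3 come with no fast search procedure. Theorem~2 settles
the exponential dependence on $n$, but it leaves the factor $\log(2/Q(S))$. Whether that
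factor can be removed in a fixed dimension, for $Q$ uniform on a cube, is the original
question of Danzer and Rogers \cite{sw}, and we do not answer it. Finally, we do not
claim that the constant $\log6$ in Theorem~3 is the best possible.

\section*{Appendix}
\appendix

\section{Proof of Lemma~2}

\head{The scheme.}
A shared uniform permutation arranges the $w$ indices in an array with $r^2$ rows and
$r$ columns. Each entry also carries a shared fair bit. Consider one row, and let
$(U_1,\ldots,U_r)$ be Ar{\i}kan's invertible linear transform of its $r$ independent
bits. The successive cancellation recursion \cite{arikan,arikan2} computes
\[
\xi_j=\Pr\{U_j=1\,|\,U_1,\ldots,U_{j-1},\mbox{ the means in the row}\}
\]
in polynomial time. The encoder generates $U_1,\ldots,U_r$ in order with these
probabilities, coupling each $U_j$ maximally with the shared bit in its position. The two
differ with conditional probability $|\xi_j-\frac12|$. Different rows use independent
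randomness.

For each column, the encoder sends the number of disagreements, and then their set of
rows by enumerative coding. The decoder recovers every $U_j$ and inverts the transform.
Whatever the permutation, the result has the required product distribution. Let
$d_j=E|\xi_j-\frac12|$, which is the same for all rows. Since
$\log\binom{a}{k}\leq a\,h_2(k/a)$ and $h_2$ is concave, the expected length is at most
\begin{equation}
r^2\sum_{j=1}^rh_2(d_j)+O(r\log r).
\label{eq:cols}
\end{equation}

The means in a row are drawn from the list $p_1,\ldots,p_w$ without replacement. Drawing
them with replacement changes their joint distribution by at most $r^2/w=1/r$ in total
variation. It therefore changes each $h_2(d_j)$ by at most $h_2(1/r)\leq2r^{-1/2}$, which
is within the claimed error. From now on the means are drawn with replacement. The chain
rule gives
\begin{equation}
r^2\sum_{j=1}^rE\,h_2(\xi_j)=\sum_{i=1}^wh_2(p_i).
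\label{eq:chain}
\end{equation}

\head{The excess in one column.}
For a bit with conditional probability $\xi$ given some side information, let
$z=2\sqrt{\xi(1-\xi)}$ and $\zeta=Ez$. Write $\zeta_j$ for the value belonging to $U_j$,
and define $\phi(\zeta)=\sqrt{\zeta(1-\zeta^2)}$. We use the standard inequality
$h_2(p)\leq2\sqrt{p(1-p)}$. It gives $E\,h_2(\xi_j)\leq\zeta_j$. Next,
$|\xi-\frac12|=\frac12\sqrt{1-z^2}$, so concavity gives
$d_j\leq\frac12(1-\zeta_j^2)^{1/2}$, and hence
$h_2(d_j)\leq\sqrt2\,(1-\zeta_j^2)^{1/4}$. Both $h_2(d_j)$ and $E\,h_2(\xi_j)$ are at most
1. Therefore
\begin{equation}
h_2(d_j)-1+E\,h_2(\xi_j)\leq\min\{\zeta_j,\sqrt2\,(1-\zeta_j^2)^{1/4}\}
\leq2\sqrt{\phi(\zeta_j)}.
\label{eq:excess}
\end{equation}
For the last step, use the first term of the minimum when $\zeta_j\leq1/2$ and the second
otherwise.

\head{Polarization.}
The remaining estimate is of a familiar type \cite{hau,gx}. The values
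$\zeta_1,\ldots,\zeta_r$ sit at the leaves of a binary tree of depth $\log r$. Each node is
a bit with side information. Its children are formed from two independent copies
$V_1,V_2$, with the side information of both. One child is $V_1\oplus V_2$. The other is
$V_2$, with $V_1\oplus V_2$ also revealed. Direct calculation gives
\[
z_-=\sqrt{z_1^2+z_2^2-z_1^2z_2^2},\qquad E[z_+|z_1,z_2]=z_1z_2.
\]
The first expression is convex in each variable separately. So it is at most its bilinear
interpolation $z_1+z_2-z_1z_2$ on $[0,1]^2$, and Jensen's inequality bounds its mean from
below. Thus
\[
\zeta_-\leq\zeta(2-\zeta),\qquad1-\zeta_-^2\leq(1-\zeta^2)^2,\qquad\zeta_+=\zeta^2.
\]
It follows that
\[
\frac{\phi(\zeta_-)+\phi(\zeta_+)}{2}\leq\frac{\sqrt{a_-}+\sqrt{a_+}}{2}\,\phi(\zeta),
\qquad a_-=(2-\zeta)(1-\zeta^2),\quad a_+=\zeta(1+\zeta^2).
\]
The factor multiplying $\phi(\zeta)$ is less than $0.98$. Indeed, for
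$\frac14\leq\zeta\leq\frac9{10}$ it is at most
\[
\sqrt{(a_-+a_+)/2}=\sqrt{1-\zeta^2(1-\zeta)}\leq\sqrt{61/64}<0.98.
\]
Outside this range, one of $a_\pm$ is at most $17/64$ and the other is at most 2, so the
factor is less than $0.97$.

Since $\phi\leq1$ at the root, the average of $\phi(\zeta_j)$ over the leaves is at most
$0.98^{\log r}\leq r^{-1/35}$. By concavity, the average over $j$ of the right side of
(\ref{eq:excess}) is at most $2r^{-1/70}$. Substituting this and (\ref{eq:chain}) into
(\ref{eq:cols}) proves the lemma.
\qed

\section{Proof of Lemma~5}

A log-concave density is bounded, and its level sets at positive heights are bounded and
convex. Let $F=\sup f$ and $V(s)=\vol\{f>Fe^{-s}\}$, and put $a=\sup_{s>0}Fe^{-s}V(s)$. By
the Brunn--Minkowski inequality, $V^{1/n}$ is concave on $(0,\infty)$. Hence
$V(s)\leq(s/n)^nV(n)$ for $s\geq n$, and
\[
1=\int_0^\infty Fe^{-s}V(s)\,ds
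\leq an+ae^n\int_n^\infty e^{-s}(s/n)^n\,ds\leq a(n+e\sqrt n)<4an.
\]
So for some $t>0$ we have $t\vol\{f>t\}>1/(4n)$. Take $T$ to be a compact convex subset of
$\{f>t\}$ with nearly the same volume.
\qed

\begin{thebibliography}{99}

\bibitem{at} E.~Agustsson and L.~Theis. Universally quantized neural compression.
In {\em Proc. NeurIPS}, 2020.

\bibitem{agr} N.~Anari, R.~Gao, and A.~Rubinstein. Parallel sampling via counting.
In {\em Proc. ACM STOC}, 2024.

\bibitem{arikan} E.~Ar{\i}kan. Channel polarization: A method for constructing
capacity-achieving codes for symmetric binary-input memoryless channels.
{\em IEEE Trans. Inform. Theory}, 55:3051--3073, 2009.

\bibitem{arikan2} E.~Ar{\i}kan. Source polarization. In {\em Proc. IEEE ISIT}, 2010.

\bibitem{bw} R.P. Bambah and A.C. Woods. On a problem of Danzer.
{\em Pacific J. Math.}, 37:295--301, 1971.

\bibitem{behw} A.~Blumer, A.~Ehrenfeucht, D.~Haussler, and M.K. Warmuth. Learnability
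and the Vapnik--Chervonenkis dimension. {\em J. ACM}, 36:929--965, 1989.

\bibitem{dadush} D.~Dadush. Faster deterministic volume estimation in the oracle model
via thin lattice coverings. In {\em Proc. Symp. Computational Geometry}, 2015.

\bibitem{dfk} M.~Dyer, A.~Frieze, and R.~Kannan. A random polynomial-time algorithm for
approximating the volume of convex bodies. {\em J. ACM}, 38:1--17, 1991.

\bibitem{elekes} G.~Elekes. A geometric inequality and the complexity of computing
volume. {\em Discrete Comput. Geom.}, 1:289--292, 1986.

\bibitem{elias} P.~Elias. Universal codeword sets and representations of the integers.
{\em IEEE Trans. Inform. Theory}, 21:194--203, 1975.

\bibitem{gls} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. {\em Geometric Algorithms
and Combinatorial Optimization}. Springer, 1988.

\bibitem{gx} V.~Guruswami and P.~Xia. Polar codes: Speed of polarization and polynomial
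gap to capacity. {\em IEEE Trans. Inform. Theory}, 61:3--16, 2015.

\bibitem{hop} A.~Harbuzova, O.~Ordentlich, and Y.~Polyanskiy. Price of metric
universality in vector quantization is at most 0.11 bit. arXiv:2602.05790, 2026.

\bibitem{hjmr} P.~Harsha, R.~Jain, D.~McAllester, and J.~Radhakrishnan. The communication
complexity of correlation. {\em IEEE Trans. Inform. Theory}, 56:438--449, 2010.

\bibitem{hau} S.H. Hassani, K.~Alishahi, and R.~Urbanke. Finite-length scaling for polar
codes. {\em IEEE Trans. Inform. Theory}, 60:5875--5898, 2014.

\bibitem{hw} D.~Haussler and E.~Welzl. $\epsilon$-nets and simplex range queries.
{\em Discrete Comput. Geom.}, 2:127--151, 1987.

\bibitem{ardm} E.~Hoogeboom, A.~Gritsenko, J.~Bastings, B.~Poole, R.~van~den Berg, and
T.~Salimans. Autoregressive diffusion models. In {\em Proc. ICLR}, 2022.

\bibitem{kz} I.~Kontoyiannis and R.~Zamir. Mismatched codebooks and the role of
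entropy-coding in lossy data compression. {\em IEEE Trans. Inform. Theory},
52:1922--1938, 2006. arXiv:cs/0511009.

\bibitem{ku} S.B. Korada and R.~Urbanke. Polar codes are optimal for lossy source coding.
{\em IEEE Trans. Inform. Theory}, 56:1751--1768, 2010.

\bibitem{kupavskii} A.~Kupavskii. The VC-dimension of $k$-vertex $d$-polytopes.
{\em Combinatorica}, 40:869--874, 2020.

\bibitem{leg} C.T. Li and A.~El~Gamal. Strong functional representation lemma and
applications to coding theorems. {\em IEEE Trans. Inform. Theory}, 64:6967--6978, 2018.

\bibitem{macbeath} A.M. Macbeath. An extremal property of the hypersphere.
{\em Proc. Cambridge Philos. Soc.}, 47:245--247, 1951.

\bibitem{mw} A.~Mahmood and A.B. Wagner. Lossy compression with universal distortion.
arXiv:2110.07022, 2021.

\bibitem{mwz} E.~Martinian, G.W. Wornell, and R.~Zamir. Source coding with distortion side
information. {\em IEEE Trans. Inform. Theory}, 54:4638--4665, 2008.

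\bibitem{marton} K.~Marton. A simple proof of the blowing-up lemma.
{\em IEEE Trans. Inform. Theory}, 32:445--446, 1986.

\bibitem{merhav} N.~Merhav. $D$-semifaithful codes that are universal over both memoryless
sources and distortion measures. arXiv:2203.03305, 2022.

\bibitem{montanari} A.~Montanari. Estimating random variables from random sparse
observations. {\em European Trans. Telecommun.}, 19:385--403, 2008.

\bibitem{openai} OpenAI. A single-lattice covering bound of order $n\log n$. Preprint,
github.com/openai/math, 2026.

\bibitem{orw} O.~Ordentlich, O.~Regev, and B.~Weiss. New bounds on the density of lattice
coverings. {\em J. Amer. Math. Soc.}, 35:295--308, 2022.

\bibitem{rt} P.~Raghavendra and N.~Tan. Approximating CSPs with global cardinality
constraints using SDP hierarchies. In {\em Proc. ACM-SIAM SODA}, 2012.

\bibitem{rogers} C.A. Rogers. A note on coverings. {\em Mathematika}, 4:1--6, 1957.

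\bibitem{sw} Y.~Solomon and B.~Weiss. Dense forests and Danzer sets.
{\em Ann. Sci. \'Ec. Norm. Sup\'er.}, 49:1053--1074, 2016.

\bibitem{polarsim} S.M. Sriramu, R.~Barsz, E.~Polito, and A.B. Wagner. Fast channel
simulation via error-correcting codes. In {\em Proc. NeurIPS}, 2024.

\bibitem{sg} Y.~Steinberg and M.~Gutman. An algorithm for source coding subject to a
fidelity criterion, based on string matching. {\em IEEE Trans. Inform. Theory},
39:877--886, 1993.

\bibitem{uria} B.~Uria, I.~Murray, and H.~Larochelle. A deep and tractable density
estimator. In {\em Proc. ICML}, 2014.

\bibitem{yk} E.-h. Yang and J.C. Kieffer. Simple universal lossy data compression schemes
derived from the Lempel--Ziv algorithm. {\em IEEE Trans. Inform. Theory}, 42:239--245, 1996.

\bibitem{zf} R.~Zamir and M.~Feder. On universal quantization by randomized uniform/lattice
quantizers. {\em IEEE Trans. Inform. Theory}, 38:428--436, 1992.

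\bibitem{ziv} J.~Ziv. On universal quantization. {\em IEEE Trans. Inform. Theory},
31:344--347, 1985.

\end{thebibliography}

\end{document}
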